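\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathcal P}

\begin{document}
\title{Infinite $B_h[g]$ sequences for small $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $\epsilon>0$ we construct an infinite $B_2[2]$ sequence with $a_n\ll n^{3-\sqrt{2/3}+\epsilon}$. This raises the exponent of the counting function from Ruzsa's $0.4142\ldots$ to $0.4579\ldots$. We also lower the greedy exponent $h+(h-1)/g$ for every $g\ge2$ when $h=2,3$, and for every $h$ when $g=2$.
\end{abstract}
\maketitle

\section{Introduction}
A subset of an abelian group is a $B_h[g]$ set if no element is the sum of more than $g$ different multisets of $h$ of its members. Let $\delta_h(g)$ be the infimum of the $\delta$ for which some infinite $B_h[g]$ sequence of positive integers $a_1<a_2<\cdots$ satisfies $a_n\ll n^{h+\delta}$. Counting sums gives $\delta_h(g)\ge0$, and Erd\H os conjectured that $\delta_h(1)=0$.

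Erd\H os and R\'enyi \cite{ER} showed that $\delta_2(g)\to0$ as $g\to\infty$; see \cite{CKRV} for $h\ge 3$. The best earlier bounds that we know in the literature are the following two.

\smallskip
\noindent{\bf Theorem A} (Cilleruelo \cite{Ci}). {\it $\delta_h(g)\le (h-1)/g$.}

\smallskip
\noindent{\bf Theorem B} (\cite{Ru,CT,Ci4}). {\it $\delta_h(1)\le\sqrt{(h-1)^2+1}-1$.}

\smallskip
Theorem A comes from a greedy algorithm. For $h=2$ the alteration method gives the same exponent \cite{Ci3,Pl}. Theorem B rests on Ruzsa's idea of using logarithms of primes.

We prove two results. Theorem \ref{general} says that $\delta_h(g)$ is at most the positive root of
\begin{equation}\label{root}
g\gamma^2+(gh-h+2)\gamma=(h-1)^2
\end{equation}
when $g=2$, and also when $h\le3$ and $g\le h+1$. For $g=1$ this root is the bound of Theorem B. The theorem also improves Theorem A for $h\le 3$ and all larger $g$. Theorem \ref{two} goes further for $h=2$, and gives in particular
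$$\delta_2(2)\le1-\sqrt{2/3},\qquad \delta_2(3)\le 1-\sqrt{3/4}.$$
The table compares the upper bounds, with decimals rounded up.
$$\begin{array}{|c|cl|cl|}\hline
 &\text{Earlier}& &\text{New}& \\ \hline
\delta_2(2)&0.4143&\text{\cite{Ru}}&0.1836&\text{Theorem \ref{two}}\\ \hline
\delta_2(3)&0.3334&\text{\cite{Ci3}}&0.1340&\text{Theorem \ref{two}}\\ \hline
\delta_2(4)&0.25&\text{\cite{Ci3}}&0.1182&\text{Theorem \ref{two}}\\ \hline
\delta_2(g),\ g\ge5&1/g&\text{\cite{Ci3}}&6/(11g-3)&\text{Theorem \ref{two}}\\ \hline
\delta_3(2)&1&\text{\cite{Ci}}&0.6375&\text{Theorem \ref{general}}\\ \hline
\delta_3(3)&0.6667&\text{\cite{Ci}}&0.4306&\text{Theorem \ref{general}}\\ \hline
\delta_3(4)&0.5&\text{\cite{Ci}}&0.3252&\text{Theorem \ref{general}}\\ \hline
\delta_3(g),\ g\ge5&2/g&\text{\cite{Ci}}&5/(3g)&\text{Theorem \ref{general}}\\ \hline
\delta_h(2),\ h\ge 4&(h-1)/2&\text{\cite{Ci}}&(h-2)/2+1/(3h-2)&\text{Theorem \ref{general}}\\ \hline
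\end{array}$$

We start from the discrete logarithm construction with random moduli of \cite{Ci4}, and we remove unwanted elements as in \cite{Ru,Ci3,Ci4}. Random moduli control one coincidence between sums, but we need to control $g$ of them at once. For this we add to each logarithm a random linear function of the preceding digits.

For $h=2$ there is a second ingredient. The construction has spare digits, which are needed only to separate summands of different sizes. We combine it with a set that needs spare digits only for summands of the same size, and let both use the same ones. In that second set two summands are recovered block by block, much as in zigzag decoding \cite{GK}.

These results fall short of Erd\H os's conjecture. We do not prove $\delta_h(g)=0$ for any $g$, and we have no new bound for $g=1$, or when both $h\ge4$ and $g\ge3$.

\section{Twisted discrete logarithms}

\begin{thm}\label{general}
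Let $h,g\ge2$ and $\epsilon>0$. There is an infinite $B_h[g]$ sequence with $a_n\ll n^{h+\gamma+\epsilon}$ in each of the following cases:
\begin{itemize}
\item[i)] $\gamma$ is the positive root of \eqref{root}, and either $g=2$, or $h\le3$ and $g\le h+1$;
\item[ii)] $\gamma=\frac{(h-1)(2h-1)}{2hg}$ and $h\le3$.
\end{itemize}
\end{thm}

Implied constants may depend on $h,g,\epsilon$. We use two parameters,
$$\text{i) }\ \mu=h+\gamma+\epsilon,\quad\nu=0;\qquad\quad
\text{ii) }\ \mu=h+\frac{(h-1)^2}{2hg},\quad \nu=\frac{h-1}{2g}+\epsilon,$$
and we put $\lambda=\mu+\nu=h+\gamma+\epsilon$ and $D^*=\mu(h-1)/(\mu-1)$. In both cases
\begin{equation}\label{par}
(g+1)D^*-g\lambda<1.
\end{equation}
Indeed, with $\eta=\mu-h$ we have
$$(g+1)D^*-g\lambda-1=h-1-g\eta-g\nu-\frac{(g+1)\eta}{h-1+\eta}.$$
In case i) this decreases in $\eta$ and vanishes at $\eta=\gamma$. In case ii) we have $\eta\le(h-1)/g$, so the last fraction is at least $g\eta/(h-1)$ and the whole expression is at most $-g\epsilon$.

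Let $\Pp_k$ be the set of primes in $(2^{(k-1)^2},2^{k^2}]$. We say that they have {\it level} $k$, and we use only levels with $(k-1)^2>2\mu k$. Put $L_j=2^{\mu(2j-1)}$. To each prime we attach a vector
$$v(p)=(v_1(p),v_2(p),\dots)\in V=\bigoplus_{j\ge1}\Z^{m_j},$$
and we write $v_{<j}=(v_1,\dots,v_{j-1})$. The block $v_j$ is defined at step $j$, where we choose uniformly, and independently of the earlier steps:
\begin{itemize}
\item a prime $q_j\in(L_j,2L_j]$;
\item a homomorphism $\phi_j:\bigoplus_{i<j}\Z^{m_i}\to\Z/(q_j-1)\Z$;
\item integers $z_j(p)\in[0,2^{\nu(2j-1)})$, one for each prime of level at least $j$, independent of each other and of $q_j,\phi_j$.
\end{itemize}
Let $\log_j$ be the discrete logarithm modulo $q_j$ to the least primitive root. If $p$ has level at least $j$ then $p>q_j$, and we define the integer $x_j(p)$ by
$$x_j(p)\equiv\log_jp+\phi_j(v_{<j}(p))\pmod{q_j-1},\qquad 0\le x_j(p)<q_j-1.$$
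The block $v_j(p)\in\{0,\dots,j\}^{m_j}$ consists of a $1$, followed by the digits of $x_j(p)$ and of $z_j(p)$ in base $j+1$. These are padded to lengths $\lceil\log(2L_j)/\log(j+1)\rceil$ and $\lceil\nu(2j-1)\log 2/\log(j+1)\rceil$, so that
\begin{equation}\label{mj}
2^{\lambda(2j-1)}\le(j+1)^{m_j}\le2(j+1)^3\,2^{\lambda(2j-1)}.
\end{equation}
If $p$ has level less than $j$, then $x_j(p)$, $z_j(p)$ and $v_j(p)$ are zero.

We extend $v,x_j,z_j$ linearly to formal sums $U=\sum u_p[p]$ with integer coefficients, and put $\Pi(U)=\prod p^{u_p}$. Multisets are regarded as formal sums. Both $x_j(U)$ and $z_j(U)$ are linear functions of $v_j(U)$. Hence there are homomorphisms $\Lambda_j:V\to\Z/(q_j-1)\Z$ with
\begin{equation}\label{Lambda}
\Lambda_j(v(p))=\log_jp\qquad\text{for all $p$ of level at least $j$}.
\end{equation}
The $q_j$ are distinct, and $Q_l=q_1\cdots q_l>2^{\mu l^2}$. So, if $U$ and $U'$ involve only primes of level at least $l$,
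\begin{equation}\label{cong}
v(U)=v(U')\quad\Longrightarrow\quad\Pi(U)\equiv\Pi(U')\pmod{Q_l}.
\end{equation}

The following proposition is proved in Section 3.

\begin{prop}\label{vectors}
Almost surely there is a set $\Pp^*$, containing at least half of $\Pp_k$ for all large $k$, such that $v$ is injective on $\Pp^*$ and $v(\Pp^*)$ is a $B_h[g]$ set.
\end{prop}

It remains to pass to the integers. Suppose that $u\in V$ has blocks $u_j\in\{0,\dots,2j\}^{m_j}$, and $u_j=0$ for $j>k$. Let $X(u)$ be the integer whose mixed radix digits are the entries of $u$, with base $2hj+1$ throughout block $j$. There are no carries when $h$ such integers are added, so their sum determines the sum of the vectors. Since $m_j\ll j/\log(j+1)$, \eqref{mj} gives
$$X(u)\le2^{(\lambda+o(1))k^2}.$$

\begin{lem}\label{integers}
Let $\alpha_1,\dots,\alpha_t\ge0$ and $\beta>0$. For large $k$, let $W_k\subset\Z_{\ge0}^t$ have at least $2^{(\beta-o(1))k^2}$ points, with $i$-th coordinates at most $2^{(\alpha_i+o(1))k^2}$. If $\bigcup_kW_k$ is a $B_h[g]$ set, then $h+\delta_h(g)\le(\alpha_1+\dots+\alpha_t)/\beta$.
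\end{lem}
\begin{proof}
Fix $\alpha_i'>\alpha_i$ and put $\alpha=\sum\alpha_i'$. Cut the binary expansion of the $i$-th coordinate into pieces of lengths $\lceil\alpha_i'(2j-1)\rceil$, $j=1,2,\dots$, starting from the units. Form one integer from the pieces of all the coordinates, in order of $j$ and then of $i$, with $h$ zeros between consecutive pieces, and add $1$.

A sum of $h$ such integers determines the sum of the points, so we obtain a $B_h[g]$ sequence. For large $k$ the points of $W_k$ use only the pieces with $j\le k$, and give distinct integers below $2^{\alpha k^2+O(k)}$. Thus $a_n\le n^{\alpha/\beta+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{integers} with $t=1$ and $W_k=X(v(\Pp^*\cap\Pp_k))$. It gives $\delta_h(g)\le\gamma+\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Counting repeated sums}
In this section we prove Proposition \ref{vectors}. We write $N=2^{k^2}$ and note that $k^{O(k)}=N^{o(1)}$. We delete primes in two rounds, and show that the expected number deleted from $\Pp_k$ is $O(N^{1-c})$ for some $c>0$. As $|\Pp_k|=N^{1-o(1)}$, Markov's inequality and the Borel--Cantelli lemma then finish the proof.

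\begin{lem}\label{step}
Let $U_1,\dots,U_r$ be linearly independent formal sums in $O(1)$ primes with levels in $[j,k]$, with coefficients of size $k^{O(1)}$. Fix the steps before $j$, and let $\rho$ be the rank of the vectors $v_{<j}(U_i)$. The probability that $v_j(U_i)=0$ for all $i$ is
\begin{itemize}
\item[a)] at most $k^{O(1)}L_j^{-\rho}$, even if $q_j$ and $z_j$ are fixed;
\item[b)] at most $k^{O(1)}L_j^{-\min(r,\rho+1)}$.
\end{itemize}
\end{lem}
\begin{proof}
The event implies $\phi_j(v_{<j}(U_i))=-\log_j\Pi(U_i)$ for all $i$. Choose a nonzero $\rho\times\rho$ minor $\Delta$ of the vectors $v_{<j}(U_i)$, and fix $\phi_j$ on the other coordinates. By the Smith normal form, the remaining system has at most $|\Delta|\le k^{O(1)}$ solutions modulo $q_j-1$. This proves a), and also b) when $\rho=r$.

If $\rho<r$, Cramer's rule gives a combination $U\ne0$ of the $U_i$, with coefficients of size $k^{O(1)}$, such that $v_{<j}(U)=0$. The event forces $q_j$ to divide the numerator of $\Pi(U)-1$. This is a nonzero integer with at most $k^{O(1)}$ prime factors, while there are $\gg L_j/j$ choices for $q_j$. Combining this with a) gives b).
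\end{proof}

We shall apply the lemma to successive steps and multiply the bounds. A lower bound for $\rho$ that holds on the event under study may be assumed in doing so, because $\rho$ is determined by the earlier steps.

\subsection*{First round}
Delete the largest prime from every set of fewer than $\mu+1$ primes whose vectors are minimally linearly dependent. Suppose that such a set has $t$ elements and highest level $k$. It carries a relation $v(U)=0$ with nonzero coefficients of size $k^{O(1)}$, and there are at most $N^{t+o(1)}$ candidates for $U$. For each $j\le k$ apply Lemma \ref{step} b), with $r=1$, to the part of $U$ of level at least $j$. Each candidate is a relation with probability at most $N^{-\mu+o(1)}$, and $t-\mu<1$ as required. Among the surviving primes,
\begin{equation}\label{short}
\text{any fewer than $\mu+1$ have linearly independent vectors.}
\end{equation}
In particular this holds for any $h+1$ of them, and $v$ is injective on the survivors.

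\subsection*{Second round}
A {\it bad family} consists of distinct multisets $S_0,\dots,S_g$ of surviving primes, of the same size at most $h$, such that $v(S_0)=\dots=v(S_g)$ and no prime lies in all of them. We delete the largest prime of each bad family and call the remaining set $\Pp^*$. Cancelling common primes shows that $v(\Pp^*)$ is a $B_h[g]$ set.

The first entry of $v_j(S_s)$ counts the primes of level at least $j$ in $S_s$. So all members of a bad family have the same list of levels $k=k_1\ge k_2\ge\cdots$. There are $O(k^h)$ such lists for each $k$, and we fix one. Let $l$ be its lowest level and put
$$\theta=(l/k)^2,\qquad D=\sum_i(k_i/k)^2.$$
The integers $\Pi(S_s)\le N^D$ are distinct, and congruent modulo $Q_l>N^{\mu\theta}$. Hence $\mu\theta<D\le h-1+\theta$, which gives $D<D^*$. Moreover,
\begin{equation}\label{choices}
\text{given $Q_l$ and $S_0$, each $S_s$ has at most $2N^{D-\mu\theta}$ choices.}
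\end{equation}

For $l<j\le k$ write $S_s=T_s^j+R_s^j$, where $T_s^j$ contains the primes of level at least $j$. Both parts are nonempty, and $v_i(T_s^j)=v_i(S_0)$ for $i\ge j$. Therefore, whenever $\sum c_s=0$,
\begin{equation}\label{split}
\sum c_sv_{<j}(T_s^j)=0\iff\sum c_sv(T_s^j)=0\iff\sum c_sv(R_s^j)=0.
\end{equation}
Let $\rho_j$ be the rank of the vectors $v_{<j}(T_s^j-T_0^j)$, $1\le s\le g$.

If $h\le3$, the $S_s$ have size $h$ and are pairwise disjoint. Otherwise the difference of two of them would be a relation among at most $2h-2\le h+1$ primes, contrary to \eqref{short}.

\subsection*{Case i) with $h\le3$}
Either all the $T_s^j$ or all the $R_s^j$ are single primes. Since $g\le h+1$, it follows from \eqref{short} and \eqref{split} that $v_{<j}(T_0^j),\dots,v_{<j}(T_{g-1}^j)$ are affinely independent. So $\rho_j\ge g-1$.

Fix the first $l$ steps, count the families by \eqref{choices}, and apply Lemma \ref{step} b) with $r=g$ at the steps $l<j\le k$. The expected number of bad families is at most
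$$N^{D+g(D-\mu\theta)-g\mu(1-\theta)+o(1)}=N^{(g+1)D-g\lambda+o(1)},$$
which is acceptable by \eqref{par}.

\subsection*{Case i) with $g=2$}
We have $\rho_j\ge1$ for $l<j\le k$. Otherwise the three $T_s^j$ would have the same vector, and so would the three $R_s^j$. Neither triple is constant, since no prime is common to all the $S_s$. One of the triples consists of multisets of size at most $h/2$, and this contradicts \eqref{short}.

Let $r_j\in\{1,2\}$ be the rank of the formal sums $T_1^j-T_0^j$ and $T_2^j-T_0^j$. It does not increase with $j$. If three distinct multisets are collinear, the middle one involves every prime of the other two. So by \eqref{short}, $S_0,S_1,S_2$ are not collinear, and we put $r_l=2$. Let $m\in[l,k]$ be the largest $j$ with $r_j=2$. We fix $m$ and put $\tau=(m/k)^2$. By Lemma \ref{step} b), given the first $l$ steps, a triple is bad with probability at most
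\begin{equation}\label{high}
N^{-2\mu(\tau-\theta)-\mu(1-\tau)+o(1)}.
\end{equation}
If $m=k$, this and \eqref{choices} give $N^{3D-2\lambda+o(1)}$, which is acceptable by \eqref{par}.

Suppose that $m<k$, and write $T_s=T_s^{m+1}$ and $R_s=R_s^{m+1}$. Let $t\ge1$ be the size of $T_s$, and let $E$ be the part of $D$ coming from $R_s$. Then $E\le(h-t)\tau$ and $D\le t+E$. The $T_s$ are collinear, and there are two possibilities.
\begin{itemize}
\item Two of them coincide, say $T_2=T_0$. Then $v(R_2)=v(R_0)$ and $R_2\ne R_0$. By \eqref{cong}, $E>\mu\theta$ and $R_2$ has at most $2N^{E-\mu\theta}$ choices given $Q_l$ and $S_0$. We count $S_1$ by \eqref{choices}.
\item They are distinct, say with $T_0$ in the middle. Then there are $O(N^{D+E})$ pairs $(S_0,S_1)$. By Lemma \ref{step} b) with $r=1$, each pair agrees in the first $l$ blocks with probability at most $N^{-\mu\theta+o(1)}$. We count $S_2$ by \eqref{choices}.
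\end{itemize}
Either way, the expected number of candidates after $l$ steps is at most $N^{2D+E-2\mu\theta+o(1)}$. Multiplying by \eqref{high}, we obtain the exponent
$$2D+E-\mu(1+\tau)\le2t-\mu+\tau\bigl(3(h-t)-\mu\bigr).$$
An affine dependence among the $T_s$ yields a nonzero relation among the primes of $R_0,R_1,R_2$. So $3(h-t)>\mu$ by \eqref{short}, and the exponent is at most $3h-t-2\mu$. For $g=2$ the left side of \eqref{root} equals $h^2-2h$ at $h/2-1$, whence $\mu>3h/2-1$. The exponent is therefore at most $3h-1-2\mu<1$.

\subsection*{Case ii)}
Let $s\ge1$ and let $j>l$ be a level in our list. We say that $j$ is {\it tied} for $s$ if $v(T_s^j)$ is an affine combination of $v(T_0^j),\dots,v(T_{s-1}^j)$. By Cramer's rule, the coefficients can be taken to be fractions with numerator and denominator of size $k^{O(1)}$. We fix which levels are tied for each $s$, together with these coefficients; there are $k^{O(1)}$ possibilities.

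We first fix all the $q_i$ and count the candidate families. Next we expose all the $z_i$, and finally the $\phi_i$ in increasing order. Let $j^-$ be the level that follows $j$ in the list, so $j^-<j$. By \eqref{split}, for $j^-<i\le j$ the rank $\rho_i$ is the number of $s$ for which $j$ is not tied. Now cut each $S_s$, $s\ge1$, into pieces, just below each level that is tied for $s$. By Lemma \ref{step} a), the probability over the $\phi_i$ is at most $N^{o(1)}$ times a product of factors
\begin{equation}\label{piece}
2^{-\mu(a^2-b^2)},
\end{equation}
one for each piece, where $a$ and $b$ are its highest and lowest levels.

There are at most $N^D$ choices for $S_0$. We estimate the contribution of each further $S_s$, given $S_0,\dots,S_{s-1}$. As the multisets are disjoint, the values of the $z_i$ on each piece are independent of all those used before.

Suppose that $S_s$ is not cut. The equations $z_i(S_s)=z_i(S_0)$, $i\le k$, have probability at most $N^{-\nu}$. With \eqref{choices} and \eqref{piece}, the contribution is $O(N^{D-\lambda})$.

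Suppose that $S_s$ is cut. Each piece $I$ is one of the tied $T_s^j$, or a difference of two of them, or the difference of $S_s$ and one of them. Hence $e\,v(I)=v(U)$, where $1\le e\le k^{O(1)}$ is fixed and $U$ is a known formal sum of primes of level at least $b$ from $S_0,\dots,S_{s-1}$. By \eqref{cong}, $\Pi(I)$ lies in one of at most $e^b=N^{o(1)}$ classes modulo $Q_b$. Since $\Pi(I)\le2^{\mu a^2}$, there are at most $N^{o(1)}2^{\mu(a^2-b^2)}$ choices for $I$, which \eqref{piece} compensates. The values $z_i(I)$, $i\le a$, are also prescribed, and this has probability at most $2^{-\nu a^2}$. One piece has $a=k$ and another has $a\ge l$, so the contribution is at most $N^{-\nu(1+\theta)+o(1)}$.

The expected number of bad families is thus at most
$$N^{(g+1)D-g\lambda+o(1)}+N^{D-g\nu(1+\theta)+o(1)}.$$
The first term is acceptable by \eqref{par}. For the second, as $h\in\{2,3\}$,
$$D-g\nu(1+\theta)\le h-1+\theta-\frac{h-1}2(1+\theta)-g\epsilon\le1-g\epsilon.$$
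This completes the proof of Proposition \ref{vectors}.\qed

\section{Using the spare digits twice}
Put $\kappa_2=2+\sqrt6$, $\kappa_3=\kappa_4=3+2\sqrt3$, and $\kappa_g=4g/3$ for $g\ge5$.

\begin{thm}\label{two}
For every $g\ge2$ and $\epsilon>0$ there is an infinite $B_2[g]$ sequence with $a_n\ll n^{2+\delta+\epsilon}$, where
$$\delta=\frac1{\kappa_g+\lfloor g/2\rfloor}.$$
\end{thm}

\begin{proof}
For $h=2$, Theorem \ref{general} allows $\gamma=1/\kappa_g$ (when $g=4$ we use it with $g=3$). Fix vectors $v(p)$ and a set $\Pp^*$ as in Proposition \ref{vectors}, with $\lambda=2+\gamma+\epsilon$. Put $b=\lfloor g/2\rfloor$ and $w=b\gamma$, and choose an integer $r\ge 1$ with
\begin{equation}\label{r}
w(1+b/r)<b(\gamma+\epsilon).
\end{equation}

{\it The spare digits.} Let $k$ be large and $k'=\lceil k\sqrt{2/\mu}\,\rceil\le k$, so that
$$2^{2k^2}<Q_{k'}\le2^{(2+o(1))k^2}.$$
By \eqref{mj}, the box $\prod_{j\le k}\{0,\dots,j\}^{m_j}\subset V$ has at least $2^{\lambda k^2}$ points. It therefore has a subset $K$ on which $\Lambda_1,\dots,\Lambda_{k'}$ are constant, with
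$$|K|\ge2^{(\gamma+\epsilon-o(1))k^2}.$$

{\it An auxiliary set.} Let $M=\lceil2^{wk^2/r}\rceil$ and $J=\{0,\dots,M-1\}$. Choose independent uniformly random functions $f_i:J^i\to J$ for $1\le i<r$, and $f_r:J^r\to K$. For $y\in J^r$ we write $f_i(y)=f_i(y_1,\dots,y_i)$ and
$$F(y)=(y,f_1(y),\dots,f_r(y)).$$
We count families of $b+1$ distinct unordered pairs $\{y,y'\}$ with the same value of $F(y)+F(y')$, allowing $y=y'$.

Let $n_i$ be the number of distinct unordered pairs that remain after truncation to the first $i$ coordinates. Thus $n_r=b+1$, and we may fix all the $n_i$. The common sum $y+y'$ has $O(M^r)$ choices. Given this sum and the truncated pairs of length $i-1$, each truncated pair of length $i$ has $O(M)$ choices. So there are $O(M^{r+n_1+\dots+n_r})$ candidate families.

Distinct pairs with the same sum are disjoint. Hence the sums of $f_i$ agree with probability at most $M^{-(n_i-1)}$ for $i<r$, and at most $|K|^{-b}$ for $i=r$. The expected number of families is $O(M^{2r+b}|K|^{-b})$, which is $o(M^r)$ by \eqref{r}.

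After deleting one point from each family, we obtain functions $f_i=f_{k,i}$ and a set $Y_k\subset J^r$ such that $|Y_k|\ge M^r/2$ and $F(Y_k)$ is a $B_2[b]$ set. We put $f_{k,0}=0$.

{\it The sequence.} Let $W_k\subset\Z_{\ge0}^{2r+2}$ consist of the points
$$\Bigl(3^k,\ X\bigl(v(p)+f_{k,r}(y)\bigr),\ (y_i)_{1\le i\le r},\ \bigl(ky_i+f_{k,i-1}(y)\bigr)_{1\le i\le r}\Bigr)$$
with $p\in\Pp^*\cap\Pp_k$ and $y\in Y_k$. Each point determines $(k,p,y)$. We claim that $\bigcup_kW_k$ is a $B_2[g]$ set. Suppose that we know the sum of the points given by $(k,p,y)$ and $(l,p',y')$, where $k\ge l$. The first coordinate gives $k$ and $l$. The second gives the vector
\begin{equation}\label{sum}
v(p)+v(p')+f_{k,r}(y)+f_{l,r}(y').
\end{equation}

Let $k>l$. Once the first $i-1$ coordinates of $y$ and $y'$ are known, so are $f_{k,i-1}(y)$ and $f_{l,i-1}(y')$. We then know both $y_i+y_i'$ and $ky_i+ly_i'$, and hence $y_i$ and $y_i'$. By induction $y$ and $y'$ are determined, and \eqref{sum} gives $v(p)+v(p')$. This leaves at most $g$ choices for $\{p,p'\}$, and the levels tell which prime is which.

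Let $k=l$. We apply $\Lambda_1,\dots,\Lambda_{k'}$ to \eqref{sum}. They are constant on $K$, so by \eqref{Lambda} we obtain $pp'$ modulo $Q_{k'}$. Since $pp'<Q_{k'}$, the pair $\{p,p'\}$ is determined. Now \eqref{sum} and the last $2r$ coordinates give $F(y)+F(y')$, which leaves at most $b$ choices for $\{y,y'\}$. The two pairs can be matched in at most two ways, so there are at most $2b\le g$ representations. This proves the claim.

Finally, $|W_k|\ge2^{(1+w-o(1))k^2}$. We apply Lemma \ref{integers} with $\beta=1+w$, $\alpha_1=0$, $\alpha_2=\lambda$ and the other $2r$ exponents equal to $w/r$. It gives
$$\delta_2(g)\le\frac{\lambda+2w}{1+w}-2=\frac{\gamma+\epsilon}{1+b\gamma}\le\frac1{\kappa_g+b}+\epsilon.$$
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
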